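\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Grey-bright solitary waves in Bose mixtures on a ring at any interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a mixture of bosons with equal masses and equal contact repulsion on a long ring. We determine its lowest many-body energy at every momentum, for any interaction strength, any number of components and any populations. For a fixed number of minority atoms this energy belongs to a single bound state of all of them, which is unique up to excitations of vanishing energy. The proof uses neither the mean-field approximation nor the string hypothesis. At weak coupling the dispersion relation reduces to that of a grey-bright solitary wave, and we evaluate its first quantum correction.
\end{abstract}
\maketitle

{\it Introduction.}
A one-dimensional Bose gas can be described both by a nonlinear wave equation and by a solvable many-body Hamiltonian, and solitary waves link the two descriptions. For one component, Lieb \cite{Lieb} found a branch of hole excitations. Kulish {\it et al.} \cite{Kulish} and Ishikawa and Takayama \cite{IT} identified its weak-coupling limit with the grey solitary wave.

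Mixtures also carry grey-bright waves \cite{BA}, which have been observed \cite{Becker}. Working in the mean-field approximation, Smyrnakis, Magiropoulos, Kavoulakis and Jackson \cite{SMKJ} derived their dispersion relation on a large ring and gave an argument for their uniqueness. That theory has since been extended to finite rings \cite{SMKJ2,WZ} and, numerically, to unequal couplings \cite{Tang}. Reference \cite{SMKJ2} also treats the many-body problem truncated to two modes. This work leaves open (i) the dispersion relation when the interaction is not weak, (ii) whether one wave has lower many-body energy than every combination of waves and phonons with the same momentum, and (iii) the quantum corrections.

The Bethe ansatz \cite{Yang,Gaudin,Li} gives partial answers. The dispersion relation of a single minority atom is known at any coupling \cite{Fuchs,ZCG,Rist}. For more atoms one usually assumes that the spin rapidities form strings, which describe bound states \cite{GBT,RK}. In ferromagnetic chains, such bound states are the quantum counterparts of solitary waves \cite{KIK}.

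Here we answer all three questions for a long ring. The energy that we find is the one which the string hypothesis assigns to a single string \cite{GBT}. Our contribution is to prove that it is the lower edge of the full spectrum, for every number of minority atoms and of components. We first construct the bound state, and then show that it is the only state that reaches the edge. Finally, we obtain the dispersion relation of Ref.\,\cite{SMKJ} as the leading term of a weak-coupling expansion, and we calculate the next term.

{\it Model.}
With $\hbar=1$ and atomic mass $1/2$, the Hamiltonian of $N$ atoms on a ring of length $L$ is
\begin{equation}
H=-\sum_j\partial_j^2+2c\sum_{j<l}\delta(x_j-x_l),\qquad c>0 .
\end{equation}
The coupling of Ref.\,\cite{SMKJ} is $\gamma=2c$. For $d$ components the wave function takes values in $(\mathbb C^d)^{\otimes N}$ and obeys $\Psi(s_{jl}x)=\Pi_{jl}\Psi(x)$. Here $s_{jl}$ exchanges two coordinates and $\Pi_{jl}$ exchanges the corresponding internal states. We call the most populated component $A$, and the other $M=N-N_A\ge1$ atoms the minority. Let $E_N(P)$ be the lowest energy with given populations and momentum $P\in2\pi\mathbb Z/L$. The ground-state energy $E_0$ is that of the one-component gas, whatever the populations \cite{EL}.

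We fix $n=N/L$ and recall the one-component equations \cite{LL,YY,KBI}. Put $\Theta(k)=2\arctan(k/c)$ and $\mathcal Kg(k)=(2\pi)^{-1}\int\Theta'(k-q)g(q)\,dq$. Integrals without limits run over $[-Q,Q]$. The equations
\begin{equation}
\rho=\frac1{2\pi}+\mathcal K\rho,\qquad
\epsilon=k^2-\mu+\mathcal K\epsilon,\qquad
\int\rho=n,\qquad \epsilon(\pm Q)=0
\label{LLeq}
\end{equation}
determine $Q$, $\mu$, and even functions $\rho>0$ and $\epsilon$ on the whole real line. The energy density is $\mathcal E=\int k^2\rho$, and $\mu=\partial\mathcal E/\partial n$. The pressure is $\mathcal P=\mu n-\mathcal E=-(2\pi)^{-1}\int\epsilon$. The dressed momentum $p(k)=k+\int\Theta(k-q)\rho(q)\,dq$ satisfies $p'=2\pi\rho$ and $p(\pm Q)=\pm\pi n$. We write $v=\epsilon'/p'$, so that $v_s=v(Q)$ is the speed of sound.

For real $\lambda$ define
\begin{equation}
\phi_\lambda(k)=2\arg(\lambda+ih-k)\in(0,2\pi),\qquad h=Mc/2 .
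\end{equation}
These functions solve $\phi'=(2/h)\sin^2(\phi/2)$. We define a function $\omega_M(P)$ parametrically by
\begin{equation}
P=\int\rho\,\phi_\lambda,\qquad
\omega_M=\int\rho v\,\phi_\lambda
=-\frac1\pi\int\frac{h\,\epsilon(k)\,dk}{(k-\lambda)^2+h^2}.
\label{disp}
\end{equation}
As $\lambda$ decreases from $\infty$ to $-\infty$, $P$ increases from $0$ to $2\pi n$, and $\omega_M$ vanishes at both ends. We extend $\omega_M$ periodically. Our main result is that, as $N\to\infty$ at fixed $n$ and $c$,
\begin{equation}
E_N(P)=E_0+\frac{P^2}{N}+\omega_M(P)+o(1),
\label{main}
\end{equation}
{\it uniformly in the momentum and in the populations.} By Galilean and reflection invariance, $E_N(P)-P^2/N$ is even and has period $2\pi n$. The same is true of $\omega_M$, so we take $0\le P\le\pi n$ in the proof.

We need the fact that $v$ is strictly increasing. Since $\epsilon(\pm Q)=0$, we have $\epsilon'=2k+\mathcal K\epsilon'$. Differentiating this equation and the one for $\rho$ gives
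\begin{equation}
2\pi\rho(k)v'(k)=2+\int\Theta''(k-q)\,\rho(q)\,[v(q)-v(k)]\,dq .
\label{vprime}
\end{equation}
The factor $\Theta''(k-q)$ has the sign of $q-k$. Hence $v'\ge0$ on $[-Q,Q]$ implies $v'>0$ there. Now multiply $\mathcal K$ in the equations for $\rho$ and $\epsilon'$ by a parameter in $[0,1]$. The parameter values for which $v'\ge0$ form a set that is open and closed and contains $0$, so it also contains $1$. Equation (\ref{vprime}) then excludes a first zero of $v'$ outside $[-Q,Q]$.

Since $v$ is odd, it follows that $\epsilon<0$ in $(-Q,Q)$ and that
\begin{equation}
\epsilon(k)\ge v_s\,(|p(k)|-\pi n)\qquad\text{for }|k|\ge Q .
\label{sound}
\end{equation}
The slope $d\omega_M/dP$ is the average of $v$ with weight $\rho\phi_\lambda'$, and it tends to zero as $|\lambda|\to\infty$. Thus $\omega_M$ has a Lipschitz constant $u_M<v_s$.

{\it Eigenstates.}
A lower bound requires that no level escape the Bethe ansatz. For one component, completeness was proved by Dorlas \cite{Dorlas}. We need only that each level is described by real, distinct rapidities, and we show this directly. The walls $x_j-x_l\in L\mathbb Z$ divide $\mathbb R^N$ into chambers. An eigenfunction is continuous and satisfies the Helmholtz equation in each chamber. Its derivative with respect to $r=x_j-x_l$ jumps by $c\Psi$ at a wall.

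We first show that $\Psi$ is smooth up to the boundary of each chamber. Near a point on just one wall this is standard, since the even and odd parts obey Robin and Dirichlet conditions. Near a general point, shift the coordinates so that the walls through it are of the form $x_j=x_l$, and let the sums below run over these walls. Let $g$ be any scalar weak solution in a small ball about the point, and put $J=(c/2)\sum_{j<l}|x_j-x_l|$. Then $\tilde g=e^{-J}g$ satisfies $-\Delta\tilde g=2\nabla J\cdot\nabla\tilde g+(E+|\nabla J|^2)\tilde g$, so it is locally in $H^2$. The Dunkl-type derivative \cite{Poly,EOS}
\begin{equation}
D_jg=\partial_jg-\frac c2\sum_l{\rm sgn}(x_j-x_l)\,g\circ s_{jl}
=e^J\partial_j\tilde g+\frac c2\sum_l{\rm sgn}(x_j-x_l)\,(g-g\circ s_{jl})
\end{equation}
is therefore locally in $H^1$.

Near a single wall, $D_jg$ is a combination of permuted solutions, tangential derivatives of $g$, and the function $\partial_rg(r)-(c/2)\,{\rm sgn}(r)\,g(-r)$. The last function is continuous, and its value on the wall is the mean of the two one-sided values of $\partial_rg$. Its derivative jumps by $c$ times this mean, because $\partial_r^2g$ is continuous by the Helmholtz equation. So $D_jg$ satisfies the wall conditions. Intersections of walls have zero $H^1$ capacity, and $D_jg$ is again a weak solution. By induction, every derivative of $g$ agrees in each chamber with a weak solution and lies in $H^1$ there. This proves smoothness.

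Now apply a symmetric polynomial in the $\partial_j$ to $\Psi$, chamber by chamber. Near a wall this operator is even in $\partial_r$, so the Helmholtz equation turns it into a tangential operator. It therefore preserves the finite-dimensional space of eigenfunctions with given $E$, $P$ and populations. Choose $\Psi$ to be a common eigenfunction of all these commuting operators. Each $\partial_j$ is a root of a monic polynomial with symmetric coefficients. Hence in each chamber $C$, $\Psi$ equals a finite sum $\Phi_C$ of terms $e^{ik\cdot x}f_C(x)$, with complex $k$ and polynomial $f_C$.

Suppose that $x_j$ overtakes $x_l$ on passing from $C$ to $C'$. Schwarz reflection, applied to the parts with $\Pi_{jl}=\pm1$, gives
\[
(\partial_l-\partial_j+c)\,\Phi_{C'}=(\partial_l-\partial_j-c\Pi_{jl})\,\Phi_C .
\]
With $\hat k=k-i\nabla$ acting on polynomials, and for $k_j-k_l\ne-ic$, this reads
\begin{equation}
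f_{C'}=S_{jl}(\hat k_j-\hat k_l)f_C,\qquad
S_{jl}(u)=\frac{u-ic\Pi_{jl}}{u+ic}.
\label{wall}
\end{equation}
Fix an exponent $k$ whose coefficient $f$ in the chamber $x_1<\dots<x_N<x_1+L$ is nonzero. Then $E=\sum k_j^2$ and $P=\sum k_j$. Carrying $x_j$ once around the ring gives
\begin{equation}
U_j(\hat k)f=f,\qquad
U_j(k)=e^{iLk_j}S_{j,j-1}\cdots S_{j1}S_{jN}\cdots S_{j,j+1}.
\label{ring}
\end{equation}
The part $f_0$ of $f$ of highest degree obeys $U_j(k)f_0=f_0$. If ${\rm Im}\,k_j$ is maximal, every $S_{jl}$ is defined and is a contraction, so ${\rm Im}\,k_j\le0$. Since $P$ is real, all the $k_j$ are real. Equation (\ref{ring}) then holds for all $j$, and the $U_j(k)$ are unitary.

To see that $f$ is constant, let $G_{jl}$ be the compression of $-i\,\partial U_j/\partial k_l$ to the common fixed space of the $U_j(k)$. We have $\sum_lG_{jl}=L$. Also $G_{jl}\le0$ for $l\ne j$, because $-iS^{-1}S'=\Theta'(1+\Pi)/2$.

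Moreover $G_{jl}=G_{lj}$, by the compatibility relation of Frenkel and Reshetikhin \cite{FR}. In our setting it is obtained as follows. Assign the matrix $S_{jl}(k_j-k_l+m\eta)$ to the crossing of the wall $x_j-x_l=mL$. The Yang-Baxter equation and $S(u)S(-u)=1$ make the product along a path depend only on its end points. For the deformed $U_j$ and $j\ne l$ this gives
\[
U_j(k+\eta{\bf e}_l,\eta)\,U_l(k,\eta)=U_l(k+\eta{\bf e}_j,\eta)\,U_j(k,\eta).
\]
Differentiating at $\eta=0$ and compressing gives the symmetry.

The terms of next highest degree in Eq.\,(\ref{ring}), projected on the fixed space, give $\sum_lG_{jl}\partial_lf_0=0$. Taking the scalar product with $\partial_jf_0$ and summing over $j$, we find
\[
L\sum_j\|\partial_jf_0\|^2-\sum_{j<l}\langle\partial_jf_0-\partial_lf_0,\,G_{jl}(\partial_jf_0-\partial_lf_0)\rangle=0 .
\]
Hence $f$ is constant, and by Eq.\,(\ref{wall}) every $f_C$ is a nonzero constant. If $k_j=k_l$, then at the wall $x_j=x_l$ Eq.\,(\ref{wall}) gives $f_{C'}=-\Pi_{jl}f_C$, while Bose symmetry gives $f_{C'}=\Pi_{jl}f_C$. The rapidities $k_j$ are therefore distinct.

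Introduce the transfer matrix, with an auxiliary copy of $\mathbb C^d$ labeled $0$,
\begin{equation}
t(z)={\rm tr}_0\,R_{01}(z-k_1)\cdots R_{0N}(z-k_N),\qquad
R(u)=\frac{u+ic\Pi}{u+ic}.
\end{equation}
Since $R(0)=\Pi$, the operator $t(k_j)=R_{j,j+1}\cdots R_{j,j-1}$ is unitary, and Eq.\,(\ref{ring}) becomes
\begin{equation}
t(k_j)f=(-1)^{N-1}e^{iZ(k_j)}f,\qquad
Z(k)=Lk+\sum_l\Theta(k-k_l).
\label{bethe}
\end{equation}
Every level thus gives a solution of Eq.\,(\ref{bethe}) with distinct real $k_j$ and $f\ne0$. By Bose symmetry the $k_j$ may be listed in any order. Conversely, every such solution gives an eigenstate \cite{Yang}.

{\it Energy and momentum.}
Suppose that the rapidities in $(-Q,Q]$ lie at integer values of
\begin{equation}
\zeta(k)=\frac{Z(k)-\phi(k)}{2\pi}-\frac{N-1}2 ,
\label{count}
\end{equation}
where $\phi$ and its first two derivatives are bounded uniformly in $N$. Then $\zeta'$ is positive and of order $L$, and $\zeta''=O(L)$. We call the points of $(-Q,Q]$ with integer $\zeta$ vacancies. Unoccupied vacancies are holes, and rapidities outside $(-Q,Q]$ are particles. For smooth $g$, integration of $\int g\,d\lfloor\zeta\rfloor$ by parts gives
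\begin{equation}
\sum_{\rm vac}g=\Big[g\,\big(\lfloor\zeta\rfloor+N/2\big)\Big]_{-Q}^{Q}
-\frac1{2\pi}\int g'\,(Z-\phi)+O(1/L).
\label{sum}
\end{equation}
The error is $\int g'(\zeta-\lfloor\zeta\rfloor-1/2)$, which is $O(1/L)$ by a second integration by parts. The definitions of $\epsilon$ and $p$ also give the exact identities
\[
\sum_l\epsilon(k_l)=E-\mu N+\frac1{2\pi}\int\epsilon\,(Z'-L),\qquad
\sum_lp(k_l)=P-\int\rho Z .
\]
Subtracting Eq.\,(\ref{sum}) with $g=\epsilon$ and $g=p$ eliminates $Z$, and we obtain
\begin{align}
E-L\mathcal E&=\int\rho v\,\phi-\sum_{\rm holes}\epsilon+\sum_{\rm part}\epsilon+O(1/L),
\label{energy}\\
P&=\int\rho\,\phi+\sum_{\rm holes}(\pi n-p)+\sum_{\rm part}(p-\pi n\,{\rm sgn}\,k)+O(1/L)\pmod{2\pi n}.
\label{momentum}
\end{align}
In the second line we used the fact that there are $\lfloor\zeta(Q)\rfloor-\lfloor\zeta(-Q)\rfloor$ vacancies. Modulo $2\pi n$, the boundary term in Eq.\,(\ref{sum}) is therefore $\pi n$ times the total number of holes and particles. The errors do not depend on this number.

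{\it Grey-bright solitary waves.}
Fix $M$, take two components $A$ and $B$, and let $P$ stay bounded away from zero. We construct an exact eigenstate with momentum $P$ and energy
\begin{equation}
E=L\mathcal E+\omega_M(P)+O(1/L).
\label{upper}
\end{equation}

We start with the spin problem, for arbitrary real $k_l$ in a cube $|k_l|\le k_0$. The constant $k_0$ is large and independent of $N$. Put $\chi(z)=\prod_l(z-k_l)$. The algebraic Bethe ansatz \cite{KBI} assigns to distinct numbers $y_1,\dots,y_M$ a vector with $M$ atoms in $B$. Suppose that this vector is nonzero, that no $y_a$ equals a $k_l$, and that
\begin{equation}
\chi(y_a)\prod_{b\ne a}(y_a-y_b+ic)=\chi(y_a+ic)\prod_{b\ne a}(y_a-y_b-ic).
\label{spin}
\end{equation}
Then it is an eigenvector of each $t(k_j)$, with eigenvalue $\prod_a(k_j-y_a-ic)/(k_j-y_a)$.

Let $\lambda_0(k)$ be the real solution of $\sum_l\phi_\lambda(k_l)=LP$. It is unique and bounded on the cube, and the derivative of the sum with respect to $\lambda$ is of order $N$. We take $\lambda,\sigma_1,\dots,\sigma_{M-1}$ as complex unknowns and define recursively
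\[
y_1=\lambda-ih,\qquad y_{a+1}=y_a+ic+\eta_a,\qquad
\eta_a=\sigma_a\frac{\chi(y_a+ic)}{\chi(y_1)},\qquad
\tau_{al}=\frac{\eta_a}{y_a+ic-k_l}.
\]
The denominator of $\tau_{al}$ cancels a factor of $\chi(y_a+ic)$. For $1\le a<M$ we have $|ac-h|\le h-c$, so each factor of $\chi(y_a+ic)/\chi(y_1)$ has modulus below a constant less than one. Thus $\eta_a$ and $\tau_{al}$ are analytic and exponentially small in $N$, for bounded $\sigma_a$ and for $\lambda$ in a fixed neighborhood of $\lambda_0$. Note that $\chi(y_{a+1})=r_a\chi(y_a+ic)$, with $r_a=\prod_l(1+\tau_{al})$.

With $\eta_0=\eta_M=1$, write
\[
\prod_{b\ne a}\frac{y_a-y_b-ic}{y_a-y_b+ic}=g_a\frac{\eta_{a-1}}{\eta_a}.
\]
The $g_a$ depend only on $\eta_1,\dots,\eta_{M-1}$, are analytic and nonzero at the origin, and have product one. Equations (\ref{spin}) read $\chi(y_a)\eta_a=\chi(y_a+ic)\eta_{a-1}g_a$. They hold provided that
\begin{equation}
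\sigma_a=\frac{g_1\cdots g_a}{r_1\cdots r_{a-1}}\quad(a<M),\qquad
\frac{\chi(y_M+ic)}{\chi(y_1)}=r_1\cdots r_{M-1}.
\end{equation}
Up to exponentially small analytic terms, the first equations set the $\sigma_a$ equal to constants. Since $LP\in2\pi\mathbb Z$, a logarithm of the last one is $\sum_l\phi_\lambda(k_l)=LP$, to the same accuracy. The contraction principle gives a solution for large $N$. It is analytic in $k$ on the whole cube, and $\lambda-\lambda_0$ is exponentially small.

We must check that the vector is not identically zero. Its component with the $B$ atoms on the first $M$ sites is a nonzero constant times $\prod_a\prod_{l>M}(y_a-k_l)$ times the usual sum over permutations,
\[
\sum_{\pi\in S_M}\prod_{a<b}\frac{y_{\pi a}-y_{\pi b}+ic}{y_{\pi a}-y_{\pi b}}\,
(y_{\pi a}-k_b)(y_{\pi b}-k_a+ic).
\]
Every term except the one with decreasing $\pi$ contains a factor $\eta_a$. Choose the $k_l$ so that the values $\phi_0(k_l)$ have mean $P/n$ and stay away from $0$, $\pi$ and $2\pi$. This point lies in the cube if $k_0$ is large enough. There $\lambda_0=0$ and the $|k_l|$ are bounded below, so the remaining term dominates and the component is nonzero.

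By analyticity, the vector is nonzero and no $y_a$ equals a $k_l$ on a dense subset of the cube. On this subset the $t(k_j)$ have a common unit eigenvector with eigenvalues
\begin{equation}
\frac{k_j-y_M-ic}{k_j-y_1}\prod_{a<M}\frac1{1+\tau_{aj}}
=\exp\{i\phi_{\lambda_0}(k_j)+i\nu_j\}.
\end{equation}
The $\nu_j(k)$ are continuous and exponentially small, and they are real by unitarity. By compactness of the unit sphere, such an eigenvector exists at every point of the cube.

It remains to satisfy Eq.\,(\ref{bethe}), for which we solve
\begin{equation}
Z(k_j)=\pi(2j-N-1)+\phi_{\lambda_0}(k_j)+\nu_j,\qquad j=1,\dots,N .
\label{charge}
\end{equation}
The left side is the gradient of a uniformly convex function of $k$ \cite{YY}, so it has a continuous inverse on $\mathbb R^N$. Since $|\Theta|<\pi$, this inverse maps the right side into $|k_j|\le\pi(2N+1)/L$, which is inside the cube. Brouwer's theorem gives a solution. For $\phi=\phi_{\lambda_0}$ it satisfies $\zeta(k_j)=j-N+\nu_j/2\pi$. The $k_j$ are therefore distinct, with spacings of order $1/L$, and we have an eigenstate. The sum of Eqs.\,(\ref{charge}) shows that its momentum is exponentially close to $P$, and hence equal to $P$. We absorb the $\nu_j$ by an exponentially small change of $\phi$.

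The rapidities fill consecutive integer values of $\zeta$. Replacing sums by integrals, we see that $\zeta'/L$ solves the first of Eqs.\,(\ref{LLeq}) on $[k_1,k_N]$ and has integral $n$, with errors $O(1/L)$. On intervals of bounded length the norm of $\mathcal K$ stays below one, and $\int\rho$ grows with the length at a rate of at least $1/2\pi$. Hence $k_N-k_1=2Q+O(1/L)$. The center of the interval is $O(1/L)$, because $\sum k_j$ is bounded. There are thus $O(1)$ holes and particles, each of energy $O(1/L)$. Since $P=L^{-1}\sum_l\phi_{\lambda_0}(k_l)=\int\rho\phi_{\lambda_0}+O(1/L)$, Eq.\,(\ref{energy}) gives Eq.\,(\ref{upper}).

{\it Uniqueness of the solutions.}
Consider now any sequence of levels with fixed $M$ and with $E-L\mathcal E$ bounded above. The minority atoms may belong to different components, and we may take $d\le M+1$. Let $f$ be a unit vector solving Eq.\,(\ref{bethe}), and put $\Lambda(z)=\langle f,t(z)f\rangle$. We derive a differential inequality for the phase of $\Lambda$, without any assumption on the spin rapidities.

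Since $\sum k_l^2=O(N)$, at least half of the rapidities lie in a fixed bounded interval. We order them so that one of any two neighbors on the ring lies in this interval. Write $R_{0l}=b_l+(1-b_l)\Pi_{0l}$, with $b_l=(z-k_l)/(z-k_l+ic)$. For $z$ in a compact subset of ${\rm Im}\,z>-c/2$, all $|b_l|<1$, and $|b_lb_{l+1}|\le\beta^2$ for some $\beta<1$ independent of $N$.

A matrix element of $t(z)$ is a sum over the components carried by the $N$ bonds of the auxiliary line. Fix the incoming configuration of the sites. Its minority atoms divide the ring into $M$ arcs. On each arc the line can carry a minority component only along an initial segment, say of $m_i$ bonds. It collects a factor $b_l$ at each site inside this segment and a factor $1-b_l$ where it deposits the atom. The remaining weights on the arc are one. A term is thus specified by $M$ components and $M$ lengths, and its modulus is at most a constant times $\beta^{\sum m_i}$. The same holds with the outgoing configuration fixed. By the Schur test, $\|t(z)\|$ is bounded independently of $N$. This remains true if each term is multiplied by its number $\sum m_i$ of minority bonds.

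Along a subsequence, $\Lambda$ therefore converges locally uniformly to an analytic function $\Lambda_\infty$ in ${\rm Im}\,z>-c/2$. The function $\Lambda(z)\overline{\Lambda(\bar z)}-1$ vanishes at every $k_j$, so it has at least $N/2$ zeros in a fixed interval. By Hurwitz's theorem its limit is identically zero. Hence $\Lambda_\infty=e^{i\phi}$ on the real axis, with $\phi$ real and smooth.

Now keep only the terms of $t(z)$ in which a given bond carries $A$. Average over the choice of this bond, and call the expectation value in $f$ of the result $\Lambda_A(z)$. A term of $t(z)$ survives with weight $1-\sum m_i/N$, so $\Lambda-\Lambda_A=O(1/N)$. Each operator in the average is the $AA$ entry, in the auxiliary space, of a product of matrices $R$. These matrices are contractions for ${\rm Im}\,z\ge0$, so $|\Lambda_A|\le1$ there. Expanding at infinity gives
\[
\Lambda_A(z)=1-\frac{icM}z+O(z^{-2}).
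\]
The function $i(1+\Lambda_A)/(1-\Lambda_A)$ thus maps the upper half-plane into itself and behaves as $z/h$ at infinity. By the Herglotz representation its imaginary part is at least ${\rm Im}\,z/h$; this is Julia's lemma. Passing to the limit, we obtain $h(1-|\Lambda_\infty|^2)\ge|1-\Lambda_\infty|^2\,{\rm Im}\,z$. As ${\rm Im}\,z\to0$ this becomes
\begin{equation}
\phi'\ge\frac2h\sin^2\frac\phi2 .
\label{julia}
\end{equation}

By Eq.\,(\ref{bethe}), the phase of $\Lambda$ may be used in Eq.\,(\ref{count}). It converges to $\phi$ together with its derivatives, so Eqs.\,(\ref{energy}) and (\ref{momentum}) hold for $\phi$ with errors $o(1)$. Let $\psi$ be $\phi$ plus an upward step of $2\pi$ at each hole. Since $-\epsilon(k)=2\pi\int_k^Q\rho v$ and $\pi n-p(k)=2\pi\int_k^Q\rho$, the first two terms of those equations combine into $\int\rho v\psi$ and $\int\rho\psi$.

Add a multiple of $2\pi$ to $\psi$ so that $\tilde P=\int\rho\psi$ lies in $[0,2\pi n)$. This does not change $\int\rho v\psi$. Choose $\lambda$ with $\int\rho\phi_\lambda=\tilde P$, taking $\phi_\lambda=0$ if $\tilde P=0$. The function $\psi$ obeys Eq.\,(\ref{julia}) between its upward steps, while $\phi_\lambda$ obeys it with equality. Once $\psi$ reaches $\phi_\lambda$, it therefore cannot fall below it again. So there is a point $k_*$ with $\psi\le\phi_\lambda$ to its left and $\psi\ge\phi_\lambda$ to its right. Because $v$ is increasing,
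\[
\int\rho v\psi-\omega_M(\tilde P)=\int\rho\,[v-v(k_*)](\psi-\phi_\lambda)
=\int\rho\,|v-v(k_*)|\,|\psi-\phi_\lambda| .
\]
By Eqs.\,(\ref{sound}) and (\ref{momentum}), $P$ and $\tilde P$ differ modulo $2\pi n$ by at most $\sum_{\rm part}\epsilon/v_s+o(1)$. Consequently
\begin{equation}
E-L\mathcal E-\omega_M(P)\ge\int\rho\,|v-v(k_*)|\,|\psi-\phi_\lambda|
+\Big(1-\frac{u_M}{v_s}\Big)\sum_{\rm part}\epsilon-o(1).
\label{lower}
\end{equation}
Both terms on the right are nonnegative. As the argument applies to every subsequence, $E\ge L\mathcal E+\omega_M(P)-o(1)$.

Suppose that the left side of Eq.\,(\ref{lower}) tends to zero and that $P\to P_0\in(0,\pi n]$. Then the total energy of the particles vanishes, $\tilde P\to P_0$, and $\psi-\phi_\lambda\to0$ in measure. Since $e^{i\psi}=\Lambda_\infty$ on $[-Q,Q]$, analyticity gives
\begin{equation}
\Lambda(z)\to\frac{z-\lambda-iMc/2}{z-\lambda+iMc/2},
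\label{unique}
\end{equation}
where $\lambda$ corresponds to $P_0$ in Eq.\,(\ref{disp}). Equation (\ref{energy}) now shows that the total energy of the holes vanishes as well. This is the precise sense in which the wave is unique. Every level at the edge has the scattering amplitude (\ref{unique}) of one string containing all $M$ minority atoms, and its density excitations carry no energy in the limit.

{\it Dispersion relation.}
We can now complete the proof of Eq.\,(\ref{main}). Equation (\ref{upper}) with arbitrarily small $P$, together with Eq.\,(\ref{lower}), gives $E_0=L\mathcal E+o(1)$. The Hamiltonian has $U(d)$ symmetry, and a representation that contains a weight contains all weights dominated by it. A level with populations $(N-m,m)$, $m\le N/2$, therefore occurs for all populations with $M\ge m$.

To prove uniformity it suffices to consider sequences in which $P$ converges and $M$ is either fixed or tends to infinity. For fixed $M$ and a nonzero limit of $P$, Eq.\,(\ref{main}) follows from Eqs.\,(\ref{upper}) and (\ref{lower}). For $P\to0$ we use the usual single-mode trial state: starting from the ground state with all atoms in $A$, transfer atom $j$ to $B$ with amplitude $e^{iPx_j}$ and sum over $j$. Its energy is $E_0+P^2$. Finally, Eq.\,(\ref{disp}) gives $0\le\omega_m\le4\mathcal P/mc$. For $M\to\infty$ we thus have $0\le E_N(P)-E_0\le4\mathcal P/mc+o(1)$ for every fixed $m$. This proves Eq.\,(\ref{main}).

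We turn to weak coupling, $c/n\to0$, with $M$ of order $\sqrt{n/c}$. Choose units in which $Q=1$, so that $c\to0$. Kirchhoff's formula, proved by Hutson \cite{Hutson}, gives $n=1/4c+O(|\ln c|)$. Thus $Q_0=2\sqrt{cn}=1+O(c|\ln c|)$. A two-term expansion of $\rho$ away from the end points was found by Popov \cite{Popov}. We need moments over the whole interval, which we derive directly.

Put $k=\cos\alpha$ and $T_m=\cos m\alpha$, and for $m\ge2$ let
\[
\xi_m=\frac{\sin(m+1)\alpha}{2(m+1)}-\frac{\sin(m-1)\alpha}{2(m-1)},
\]
extended by zero outside $[-1,1]$. Then $d\xi_m/dk=\sin m\alpha$, so $\|\xi_m''\|_1=2m$. Also $|D|\xi_m=T_m$ on $[-1,1]$, where $|D|=(-\partial_k^2)^{1/2}$. The kernel of $\mathcal K$ is that of $e^{-c|D|}$, and Taylor's formula gives
\[
c^{-1}(1-e^{-c|D|})\,\xi_m=|D|\xi_m+c\int_0^1(1-s)\,e^{-sc|D|}\xi_m''\,ds .
\]
The last integral tends to $\xi_m''/2$ in $L^1$.

The functions $F=2\pi c\rho$ and $F=2\pi c\rho v$ solve $(1-\mathcal K)F=cG$, with $G=1$ and $G=2k$ respectively. They are uniformly bounded, since $\|\mathcal K\|_\infty=1-(2/\pi)\arctan c$. Pairing with $\xi_m$ gives
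\begin{equation}
\int FT_m=\int G\xi_m-\frac c2\int F\xi_m''+o(c),
\label{pair}
\end{equation}
and the last two terms together are $O(cm)$, uniformly in $m$. The functions $F_0=\sin\alpha$ and $F_0=\frac12\sin2\alpha$ satisfy $\int F_0T_m=\int G\xi_m$. Any weak-$*$ limit of $F-F_0$ is therefore orthogonal to all $T_m$ with $m\ge2$. It has the form $(a+bk)/\sqrt{1-k^2}$, and since it is bounded it vanishes. We may thus replace $F$ by $F_0$ on the right of Eq.\,(\ref{pair}), which yields
\begin{align}
\int\rho\,T_m&=-\frac{\delta_{m2}}{8c}-\frac m{2\pi(m^2-1)}+o(1),\qquad m=2,4,\dots,
\label{even}\\
\int\rho v\,T_m&=-\frac{\delta_{m3}}{16c}-\frac m{2\pi(m^2-4)}+o(1),\qquad m=3,5,\dots .
\label{odd}
\end{align}

The only other nonzero moments are $\int\rho=n$ and $\int\rho v\,T_1=\mathcal P$. Equation (\ref{even}) with $m=2$ gives $\mathcal E=n/2-1/16c-1/6\pi+o(1)$. In arbitrary units this is the Bogoliubov result $cn^2-\mathcal E\sim(4/3\pi)(cn)^{3/2}$. At fixed $n$, $\mathcal E=\lim E_0/L$ is concave in $c$, so this asymptotic relation may be differentiated. Dimensional analysis gives $\mathcal P=2\mathcal E-c\,\partial\mathcal E/\partial c$. In our units, therefore, $\mathcal P=cn^2-1/12\pi+o(1)$.

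Write $z=\lambda+ih=(Q/2)(w+1/w)$ with $|w|<1$. Then $\phi_\lambda=2\,{\rm Im}\ln(z-k)$, and
\[
\ln(z-k)=\ln\frac Q{2w}-2\sum_{m\ge1}\frac{w^m}mT_m .
\]
We insert the moments in Eq.\,(\ref{disp}), using the uniform bound in Eq.\,(\ref{pair}) to sum the errors. Locally uniformly in the upper half-plane, and with $Q$ displayed, the result is
\begin{align}
P&=2\,{\rm Im}\Big[n\ln\frac Q{2w}+\frac{Q^2w^2}{8c}+QY\Big]+o(1),\\
\omega_M&=2\,{\rm Im}\Big[-\frac{2cn^2w}Q+\frac{Q^3w^3}{24c}+zQY\Big]+o(1),
\qquad Y=\frac1\pi\sum_{j\ge1}\frac{w^{2j}}{4j^2-1}.
\end{align}
At fixed $z$, the first two terms in each bracket depend on $Q$ only through $Qw=2z-Q/w$. Their derivatives with respect to this variable are $(w/Q)(Q^2/4c-n)$ and $2(w/Q)^2(Q^4/16c-cn^2)$. Both vanish at $Q=Q_0$. We may therefore replace $Q$ by $Q_0$ everywhere, including the definition of $w$, with an error $O(c\ln^2c)$.

After this replacement, set $w=-i\sqrt{1+\kappa}\,e^{i\theta}$, with $-1<\kappa<0$ and $|\theta|<\pi/2$. The condition ${\rm Im}\,z=Mc/2$ and the leading terms of the momentum and the energy become
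\begin{align}
M&=-2\sqrt{\frac nc}\,\frac{\kappa\cos\theta}{\sqrt{1+\kappa}},\qquad
P=n\,[\pi-2\theta-(1+\kappa)\sin2\theta],
\label{MP}\\
E_{\rm mf}&=Mnc\,(1+\kappa)\Big[1-\frac43\,\frac{1+\kappa}\kappa\cos^2\theta\Big].
\label{Emf}
\end{align}
These are exactly the particle number, momentum and energy of the grey-bright wave of Ref.\,\cite{SMKJ}.

At fixed $M$, the leading terms have $dP/d\lambda=(4n/Q_0)\,{\rm Im}\,w\ne0$ and $dE_{\rm mf}/d\lambda=2n\,{\rm Im}\,w^2$. The velocity of the wave is thus $u=Q_0\,{\rm Re}\,w$. The term $Y$ shifts $\lambda$ by $O(c)$ at given $P$, so the correction to the energy at given $P$ and $M$ is $2Q_0\,{\rm Im}[(z-u)Y]$. Since $z-u=-\kappa Q_0/2w$, we find, in arbitrary units,
\begin{equation}
\omega_M(P)=E_{\rm mf}+\frac{4cn\kappa}\pi\sum_{j\ge1}
\frac{(-1)^{j-1}(1+\kappa)^{j-1/2}\cos[(2j-1)\theta]}{4j^2-1}+o(cn).
\label{correction}
\end{equation}
Here $\kappa$ and $\theta$ are defined by Eqs.\,(\ref{MP}), and the error is uniform on compact subsets of their range. The new term is of relative order $\sqrt{c/n}$.

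As a check, we may evaluate this term formally at $M=1$ and small $P$, which is outside that range. It gives $-(2/3\pi)\sqrt{c/n}\,P^2-(2/5\pi n^2)\sqrt{n/c}\,P^4+\cdots$. Both coefficients agree with those known for a single impurity \cite{Fuchs,Rist}.

A second limit is simple at every coupling. For $Mc\gg Q$, the phase $\phi_\lambda$ differs from $P/n$ by $O(Q/Mc)$ on $[-Q,Q]$, and Eq.\,(\ref{disp}) gives
\begin{equation}
\omega_M(P)=\frac{4\mathcal P}{Mc}\Big[\sin^2\frac P{2n}+O\Big(\frac Q{Mc}\Big)\Big].
\end{equation}
The band of a large wave is thus fixed by the pressure of the background, and its width vanishes as $1/M$. When the minority is a finite fraction of the gas, the edge in Eq.\,(\ref{main}) is flat apart from the center-of-mass term. The grey-grey branch of Ref.\,\cite{SMKJ} lies above it.

{\it Conclusions.}
On a long ring, the lowest energy of a symmetric Bose mixture at given momentum is given by Eqs.\,(\ref{disp}) and (\ref{main}), whatever the strength of the repulsion. It is the harmonic extension of Lieb's hole branch to the complex rapidity $\lambda+iMc/2$, and it depends on the composition only through $M$. For fixed $M$ it is reached only when all the minority atoms are bound together. The mean-field dispersion relation of the grey-bright wave is its weak-coupling limit, and Eq.\,(\ref{correction}) gives the leading deviation.

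The proof relies on equal masses and equal couplings. It also does not resolve energy differences of order $1/L$, which govern persistent currents at finite minority fraction \cite{WZ}. Since the results hold in the strongly correlated regime, they could be tested by measuring the velocity of a grey-bright wave in a tight one-dimensional trap as a function of the momentum given to it.

\end{document}
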